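\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HS}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Crushed ice for differential forms]{Crushed ice for differential forms:\\ the strange term is a mapping cone}
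\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The crushed ice problem of Rauch and Taylor asks what becomes of the Laplacian when many small obstacles are removed. We treat this problem for the Hodge--de Rham operator in all degrees; the Dirichlet and Neumann problems are the two extreme degrees. For an arbitrary closed set of small local capacity in a manifold of bounded geometry, the operator on the complement is close, in generalised norm resolvent sense, to the operator of a mapping cone. This cone couples the forms on the manifold to a complex carried by the obstacle. For thin tubes around submanifolds, that complex is the de Rham complex of the cores. At critical capacity on a closed manifold we prove a compactness theorem for arbitrary obstacles. On functions the limit is the familiar potential, but in higher degrees it can be non-local in space and time. For wires we classify the limits: they are the kinetic equations given by shift-invariant measures on curves. One of them is a linearised Vlasov--Maxwell system.
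\end{abstract}

\maketitle

\section{Introduction}

Rauch and Taylor \cite{RT} studied how the Laplacian reacts to the removal of a large number of tiny obstacles. Well separated small balls with Neumann conditions fade away. With Dirichlet conditions they fade, create a potential or become solid, according to their capacity. Ann\'e and Post \cite{AP} proved norm resolvent versions of the fading and solidifying cases on manifolds. The Dirichlet and Neumann Laplacians are the components of lowest and highest degree of one operator, the Hodge Laplacian with relative boundary conditions. Here we determine the effect of the obstacles on this whole operator, including the critical case.

\subsection{Main results}

Let $X$ be a complete manifold of dimension $m\ge2$ with bounded geometry, let $K\subset X$ be closed, and let $D_K$ be the operator $d+d^*$ on $X\setminus K$ with relative boundary conditions. Write $D$ for the operator on $X$. We show that the obstacle acquires degrees of freedom of its own. They form a Hilbert complex $\G$, which receives a bounded chain map $r$ from the de Rham complex of $X$. The effective operator is
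\begin{equation}\label{eq:Dr}
 D_r=\begin{pmatrix}D&r^*\\ r&-D_\G\end{pmatrix}
 \qquad\text{in } L^2\Omega(X)\oplus\G ,
\end{equation}
the Hodge--de Rham operator of the \emph{mapping cone} of $r$.

As in \cite{AP,Post}, operators in different spaces are compared by an identification operator $J$. For the resolvents $R$ and $\tilde R$ at a non-real point $z$ we prove estimates of the form
\begin{equation}\label{eq:close}
 \|(1-J^*J)R\|+\|(1-JJ^*)\tilde R\|+\|JR-\tilde RJ\|+\|JRJ^*-\tilde R\|\le C_z\sqrt\delta .
\end{equation}
Our $J$ preserves degrees. Hence the same estimates hold for the Laplacians in each degree, and their spectra are close on bounded intervals. There are four main results.

\begin{enumerate}
\item \emph{Arbitrary obstacles} (Theorem~\ref{thm:arb}). Suppose that $K$ has relative capacity at most $\gamma$ in every ball of radius $\eta$. Then $D_K$ and a cone operator $D_r$ satisfy \eqref{eq:close} with $\delta=C(\eta+\gamma^{1/(m+4)})$. We assume no regularity, separation or extension property of $K$, and $X$ need not be compact. The capacity density $\gamma/\eta^2$ may be small, of order one or large.

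\item \emph{Tubes} (Theorem~\ref{thm:tubes}). If $K$ is a thin tube around a submanifold $N$ of codimension at least $2$, with any number of components, then $\G$ can be taken to be the de Rham complex of $N$. The map $r$ is a smoothed restriction to $N$, multiplied by $\sqrt c$, where $c$ is the capacity of a cross-section.

\item \emph{The strange term} (Theorem~\ref{thm:compact}). Let $X$ be closed. Every sequence of obstacles $K_j$ of bounded capacity density has a subsequence along which
\begin{equation}\label{eq:strange}
 (D_{K_j}-z)^{-1}\rightharpoonup\bigl(D-z+r^*(D_\G+z)^{-1}r\bigr)^{-1}
\end{equation}
weakly, for some $\G$ and $r$. On functions the limit Laplacian is $\Delta+M_0$ with a potential $M_0$. The convergence \eqref{eq:strange} is strong if and only if $M_0=0$. Thus the second field is needed whenever the scalar problem has a strange term.

\item \emph{Wires} (Theorem~\ref{thm:wires}). For tubes of critical capacity around curves of bounded curvature, the limits are exactly the cones given by the shift-invariant measures of bounded density on the space of such curves. The operator $D_\G$ is then a transport operator. In dimension three, the Liouville measure on geodesics turns Maxwell's equations outside perfect conductors into a linearised Vlasov--Maxwell system (Example~\ref{ex:vlasov}).
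\end{enumerate}

Our exponents are not optimised. When the capacity density tends to infinity, (1) and (2) still give an effective operator, but we do not study its limit.

\subsection{Previous works}

For functions, the critical potential goes back to Marchenko and Khruslov (see \cite{MK}) and was named the strange term by Cioranescu and Murat \cite{CM}. Dal Maso and Mosco \cite{DM} described the limits for arbitrary Dirichlet obstacles. Norm resolvent convergence for periodic critical holes is proved in \cite{DCR,KP}. For manifolds with many balls removed or many handles added, see \cite{AP,AP2}. In the scalar situations they cover, \cite{AP,KP} give better rates than ours, and \cite{AP} needs only a lower Ricci bound where we bound the full curvature.

For forms, Ann\'e and Colbois \cite{AC} treated a fixed finite number of shrinking balls. Chakradhar and Nicolle-Guerini \cite{CN} give lower eigenvalue bounds on certain perforated domains. Maxwell's equations with many wires have their own literature. The plasma-like behaviour of wire lattices was described in \cite{Pendry}, and the non-local permittivity of parallel wires in \cite{Belov}. For rigorous homogenisation of periodic parallel fibres see Bouchitt\'e and Felbacq \cite{BF}. Thin wires in a critical scaling are also the subject of a recent preprint of Schweizer and Wiedemann \cite{SW}. We know of no earlier result which covers all degrees for arbitrary obstacles, or which classifies the limits for curved wires.

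Our language is that of Hilbert complexes \cite{BL}. Gromov and Shubin \cite{GS} used bounded chain homotopies to compare spectra near zero, and bounded chain maps are central to finite element exterior calculus \cite{AFW}. Our tool is an almost isometric version of these ideas, adapted to the quasi-unitary equivalence of \cite{Post}. We also borrow the averaged Poincar\'e operator of Iwaniec and Lutoborski \cite{IL} and the non-concentrating property of \cite{AP}.

\subsection{Structure of the article}

Section~\ref{sec:tool} contains the abstract tool, and Section~\ref{sec:forms} the facts we need about forms. In Section~\ref{sec:cone} we prove an abstract cone theorem and apply it to arbitrary obstacles and to tubes. Section~\ref{sec:hom} passes to the limit at critical capacity. The appendix collects estimates on Euclidean balls.

\section{Main tool: almost isometric homotopy equivalence}\label{sec:tool}

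A \emph{Hilbert complex} is a graded Hilbert space $\HS=\bigoplus_{p\ge0}\HS^p$, with finitely many summands, together with a closed densely defined operator $d$ of degree $1$ whose range lies in its kernel. The operator $D=d+d^*$ is self-adjoint on $\dom d\cap\dom d^*$, and $\|Du\|^2=\|du\|^2+\|d^*u\|^2$. We set $\Delta=D^2$ and $\|u\|_1^2=\|u\|^2+\|Du\|^2$. All differentials are called $d$ when no confusion can arise.

A \emph{chain map} is a linear map $J\colon\dom d\to\dom\tilde d$ of degree $0$ with $\tilde dJ=Jd$. A \emph{homotopy} is a linear map $h\colon\dom d\to\dom\tilde d$ of degree $-1$, and we write $[d,h]=\tilde dh+hd$. Operator norms refer to the Hilbert norms, not to graph norms. Bounded maps are extended by continuity.

\begin{definition}\label{def:equiv}
Two Hilbert complexes $\HS$ and $\tilde\HS$ are \emph{$\delta$-equivalent} if there are chain maps $J\colon\HS\to\tilde\HS$ and $J'\colon\tilde\HS\to\HS$ of norm at most $1+\delta$, and homotopies $h,\tilde h$ of norm at most $\delta$, such that
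\[
 1-J'J=[d,h],\qquad 1-JJ'=[d,\tilde h].
\]
\end{definition}

If $\delta\le1$, the composition of two $\delta$-equivalences is a $5\delta$-equivalence, because $1-J_1'J_2'J_2J_1=[d,h_1+J_1'h_2J_1]$. The definition does not involve $d^*$. For this reason we shall need no elliptic regularity on the perturbed space.

\begin{proposition}\label{prp:res}
Let $\HS$ and $\tilde\HS$ be $\delta$-equivalent with $\delta\le1$. Then \eqref{eq:close} holds for $R=(D-z)^{-1}$ and $\tilde R=(\tilde D-z)^{-1}$, with $C_z$ depending only on $z\notin\R$.
\end{proposition}

\begin{proof}
For $u\in\dom D$ we have
\[
 |\ip{u-J'Ju}{u}|=|\ip{hu}{d^*u}+\ip{hdu}{u}|\le2\delta\|u\|_1^2 .
\]
Thus $\operatorname{Re}\ip{Ju}{J'^*u}\ge\|u\|^2-2\delta\|u\|_1^2$. Expanding $\|Ju-J'^*u\|^2\ge0$ and using the bounds on $\|J\|$ and $\|J'\|$, we find
\[
 \|(J-J'^*)u\|^2\le10\delta\|u\|_1^2,\qquad \|Ju\|^2\ge\|u\|^2-7\delta\|u\|_1^2 .
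\]
The second inequality gives $\|(1-J^*J)u\|^2\le29\delta\|u\|_1^2$. By symmetry, $\|(J'-J^*)v\|^2\le10\delta\|v\|_1^2$ for $v\in\dom\tilde D$. The same expansion gives $\|J^*v\|^2\ge\|v\|^2-7\delta\|v\|_1^2$, and so $\|(1-JJ^*)v\|^2\le29\delta\|v\|_1^2$. This bounds the first two terms of \eqref{eq:close}.

Let $u=Rf$ and $v=\tilde R^*g$. Since $J$ and $J'$ are chain maps,
\begin{align*}
 \ip{(JR-\tilde RJ)f}{g}&=\ip{Ju}{\tilde Dv}-\ip{JDu}{v}
 =\ip{Ju}{\tilde dv}-\ip{d^*u}{J^*v}\\
 &=\ip{(J-J'^*)u}{\tilde dv}+\ip{d^*u}{(J'-J^*)v}.
\end{align*}
This bounds the third term. Finally, $JRJ^*-\tilde R=(JR-\tilde RJ)J^*-\tilde R(1-JJ^*)$.
\end{proof}

The operator $(\Delta+1)^{-1}$ is a linear combination of $(D\pm i)^{-1}$, so \eqref{eq:close} passes to the Laplacians in each degree. Applying it to approximate eigenvectors shows that their spectra are $O(\sqrt\delta)$-close on bounded intervals. For further consequences see \cite[Ch.~4]{Post}.

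\begin{definition}
Let $r\colon\HS\to\G$ be a bounded chain map. Its \emph{mapping cone} $\Cone(r)$ has the space $\HS^p\oplus\G^{p-1}$ in degree $p$ and the differential
\[
 d(\alpha,\phi)=(d\alpha,\;r\alpha-d\phi),\qquad \alpha\in\dom d_\HS,\quad \phi\in\dom d_\G .
\]
\end{definition}

This is a Hilbert complex, and its operator $d+d^*$ is $D_r$ from \eqref{eq:Dr}. The solution of $(D_r-z)(\alpha,\phi)=(f,0)$ is $\phi=(D_\G+z)^{-1}r\alpha$ and $\alpha=F_r(z)f$, where
\begin{equation}\label{eq:F}
 F_r(z)=(D-z+\Sigma_r(z))^{-1},\qquad \Sigma_r(z)=r^*(D_\G+z)^{-1}r .
\end{equation}

\begin{lemma}\label{lem:htp}
Let $r,r'$ be bounded chain maps with $r-r'=[d,h]$ and $\|h\|\le\delta\le1$. Then their cones are $\delta$-equivalent by maps which do not change the first component. Moreover $\|F_r(z)-F_{r'}(z)\|\le C_z\sqrt\delta$.
\end{lemma}

\begin{proof}
The map $J(\alpha,\phi)=(\alpha,\phi-h\alpha)$ is an isomorphism of complexes from $\Cone(r)$ to $\Cone(r')$ with $\|J^{\pm1}\|\le1+\delta$. As $J^*(f,0)=(f,0)$, the last term of \eqref{eq:close} gives the estimate.
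\end{proof}

\section{Differential forms on manifolds}\label{sec:forms}

\subsection{The relative de Rham complex}

For a complete Riemannian manifold $X$, let $\HS_X=L^2\Omega(X)$. The operator $d$ has the domain $V=\{u\in\HS_X: du\in\HS_X\}$. Smooth compactly supported forms are a core for $d$ and for $D$.

For a closed set $K\subset X$, let $V_K$ be the closure of $\Omega_c^\infty(X\setminus K)$ in the graph norm of $V$. The restriction of $d$ to $V_K$ makes $\HS_{X\setminus K}=L^2\Omega(X\setminus K)$ a Hilbert complex, with operators $D_K$ and $\Delta_K$. If $\partial K$ is smooth, these carry the relative boundary conditions. In degree $0$, $\Delta_K$ is the Dirichlet Laplacian. If $X$ is oriented, the Hodge star turns relative into absolute conditions, and $\Delta_K$ in degree $m$ into the Neumann Laplacian. Bounded functions of $D_K$ are extended by zero to $\HS_X$.

By cutting off and mollifying, every $u\in V$ which vanishes near $K$ lies in $V_K$. If $K$ is the closure of a domain with smooth boundary, it suffices that $u=0$ almost everywhere on $K$: after cutting off, one moves the support away from $K$ by a flow transversal to $\partial K$.

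\subsection{Bounded geometry}

From now on $X$ is connected and complete, with bounded sectional curvature and positive injectivity radius. In Section~\ref{sec:cone}, constants $C$ and the meaning of ``small'' depend only on these bounds and on $m$. The Weitzenb\"ock formula and Kato's inequality give
\begin{equation}\label{eq:kato}
 \|d|u|\|^2\le\|Du\|^2+C\|u\|^2,\qquad u\in\dom D .
\end{equation}
There is a locally finite family of smooth vector fields $Z_l$ with
\begin{equation}\label{eq:Z}
 \sum_l\ip{Z_l}{v}^2=|v|^2\quad(v\in TX),\qquad \sum_l|\nabla Z_l|^2\le C .
\end{equation}
Indeed, cover $X$ by balls of a fixed small radius with bounded overlap. Multiply radially parallel orthonormal frames on these balls by cut-off functions $\psi_i$ with $\sum\psi_i^2=1$.

\begin{lemma}\label{lem:heat}
For every measure $\nu$ on $X$, every $t\in(0,1]$ and every $\alpha\in\HS_X$,
\[
 \int|\e^{-t^2\Delta}\alpha|^2\,d\nu\le Ct^{-m}\sup_x\nu(B_t(x))\,\|\alpha\|^2 .
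\]
\end{lemma}

\begin{proof}
Let $\Delta_0$ be the Laplacian on functions. Semigroup domination \cite{Gun} gives $|\e^{-t^2\Delta}\alpha|\le C\e^{-t^2\Delta_0}|\alpha|$. By Jensen's inequality, the square of this is at most $C\e^{-t^2\Delta_0}|\alpha|^2$. The kernel of $\e^{-t^2\Delta_0}$ is at most $Ct^{-m}\exp(-d(x,y)^2/5t^2)$ by \cite{LY}. Integrate it against $\nu$, using that $B_{lt}(y)$ is covered by $C\e^{Cl}$ balls of radius $t$.
\end{proof}

\section{Obstacles as mapping cones}\label{sec:cone}

\subsection{Abstract obstacles}

The kernel of a split surjection of complexes is homotopy equivalent to its cone. We need formulas for this equivalence which are almost isometric.

Let $\HS$ be a Hilbert complex with $V=\dom d$, and let $\eta>0$. Set
\[
 S=(1+\eta^2\Delta)^{-1/2},\qquad T=\eta^2d^*S^2 .
\]
Both operators map $\HS$ into $\dom D$, and $S$ commutes with $d$ and $T$. Moreover
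\begin{equation}\label{eq:ST}
 1-S^2=[d,T],\qquad \|T\|\le\eta/2,\qquad
 \|Su\|^2+\eta^2\|dSu\|^2+\eta^2\|d^*Su\|^2=\|u\|^2 .
\end{equation}
Let $q\colon V\to\dom d_\G$ be a chain map into a Hilbert complex $\G$, continuous for the graph norm. Then $\ker q$ is the domain of a Hilbert complex in its closure, which we also call $\ker q$. Let $E\colon\dom d_\G\to V$ be a linear map of degree $0$ with $qE=1$, and put $\Pi=1-Eq$. The identification operators are
\begin{equation}\label{eq:J}
 J(\alpha,\phi)=\Pi(S\alpha-dE\phi),\qquad J'u=(Su,-qTu).
\end{equation}

\begin{theorem}\label{thm:abstract}
Let $\delta$ be small, and assume
\begin{equation}\label{eq:hyp}
 \eta\|qS\|\le1+\delta,\qquad \eta\|qS^2\|\le\delta,\qquad \|E\|\le\eta,\qquad \|J\|\le1+\delta .
\end{equation}
Then $J$ and $J'$ form a $\max\{\delta,3\eta\}$-equivalence between $\Cone(qS)$ and $\ker q$, with homotopies of norm at most $3\eta$. Moreover $qS-q\e^{-\eta^2\Delta}=[d,h_0]$ with $\|h_0\|\le C\delta$.
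\end{theorem}

\begin{proof}
Write $\psi=qS\alpha-d\phi$. Then
\[
 d(\alpha,\phi)=(d\alpha,\psi),\qquad \omega:=J(\alpha,\phi)=S\alpha-dE\phi-E\psi .
\]
Both $d\omega$ and $J(d\alpha,\psi)$ equal $Sd\alpha-dE\psi$, so $J$ is a chain map into $\ker q$. By \eqref{eq:ST}, $dJ'u-J'du=(0,qu)$ for $u\in V$, so $J'$ is a chain map on $\ker q$. Since $qT=\eta^2qS\,d^*S$, we have $\|qTu\|\le(1+\delta)\eta\|d^*Su\|$. With \eqref{eq:ST} this gives $\|J'u\|\le(1+\delta)\|u\|$ for all $u\in V$.

For $u\in\ker q$ we compute
\[
 JJ'u=\Pi(S^2u+dTu-d\Pi Tu)=u-\Pi Tdu-d\Pi Tu .
\]
So we take $\tilde h=\Pi T=T-EqT$. On the cone we take
\[
 h(\alpha,\phi)=(T\alpha,0)+J'E\phi=(T\alpha+SE\phi,\,-qTE\phi).
\]
The two components of $[d,h](\alpha,\phi)$ are
\begin{align*}
 [d,T]\alpha+SdE\phi+SE\psi&=\alpha-S\omega,\\
 qST\alpha+q(S^2+dT)E\phi-qTE\psi&=\phi+qT\omega .
\end{align*}
Hence $[d,h]=1-J'J$. Both homotopies have norm at most $\eta/2+(1+\delta)\eta$.

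For the last claim, take $h_0=qd^*\Delta^{-1}(S-\e^{-\eta^2\Delta})$. This is $qS^2$ times an operator of norm at most
\[
 \eta\sup_{x>0}x^{-1/2}(1+x)\bigl|(1+x)^{-1/2}-\e^{-x}\bigr|\le C\eta .\qedhere
\]
\end{proof}

We have $\|(1-\e^{-t^2\Delta})S\|\le t/\eta$. Therefore the first condition of \eqref{eq:hyp} implies
\begin{equation}\label{eq:interp}
 \eta\|qS^2\|\le\eta\|q\e^{-t^2\Delta}\|+2t/\eta\qquad(t>0),
\end{equation}
and this is how we shall check the second.

\subsection{Application: arbitrary obstacles of small local capacity}

Equip $V\subset\HS_X$ with the Hilbert norm $|u|_\eta^2=\|du\|^2+\eta^{-2}\|u\|^2$. For a compact set $A$, let $\capa_\eta(A)$ be the infimum of $|\chi|_\eta^2$ over the functions $\chi\in C_c^\infty(X)$ which equal $1$ near $A$. A ball of small radius $\eta$ has capacity comparable to $\eta^{m-2}$.

\begin{definition}
A closed set $K$ is \emph{$(\gamma,\eta)$-dilute}, where $\gamma>0$, if
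\[
 \capa_\eta(K\cap\overline{B_\eta(x)})\le\gamma\eta^{m-2}\qquad\text{for all }x\in X .
\]
Its \emph{obstacle complex} is $Q=V/V_K$, with the quotient norm of $|\cdot|_\eta$ and the induced bounded differential. The quotient map is $q$.
\end{definition}

\begin{theorem}\label{thm:arb}
Let $K$ be $(\gamma,\eta)$-dilute with $\gamma$ and $\eta$ small, and let $r=q\e^{-\eta^2\Delta}\colon\HS_X\to Q$. Then $\|r\|^2\le C\gamma/\eta^2$, and $\HS_{X\setminus K}$ is $\delta$-equivalent to $\Cone(r)$ with
\[
 \delta=C\bigl(\eta+\gamma^{1/(m+4)}\bigr).
\]
In particular, $D_K$ and $D_r$ satisfy \eqref{eq:close}. Moreover
\begin{equation}\label{eq:compress}
 \|S(D_K-z)^{-1}S-F_r(z)\|\le C_z\sqrt\delta .
\end{equation}
\end{theorem}

\begin{proof}
Let $E$ be the isometry of $Q$ onto the orthogonal complement of $V_K$ in $(V,|\cdot|_\eta)$. Then $\|E\|\le\eta$ and $\|dE\|\le1$, and $\Pi$ is the orthogonal projection onto $V_K=\ker q$. By \eqref{eq:ST}, $\eta\|qS\|\le1$.

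Take a partition of unity $(\psi_i)$ with $|d\psi_i|\le C/\eta$, subordinate to balls $B_\eta(x_i)$ of bounded overlap. Let $\chi_i$ equal $1$ near $K\cap\overline{B_\eta(x_i)}$, with $|\chi_i|_\eta^2\le2\gamma\eta^{m-2}$. Then $\chi=\sum\psi_i\chi_i$ equals $1$ near $K$. The measure $\nu=(|d\chi|^2+\eta^{-2}|\chi|^2)\vol$ gives mass at most $C\gamma\eta^{m-2}$ to each ball of radius $\eta$. For $u=\e^{-t^2\Delta}\alpha$ with $t\le\eta$, we apply Lemma~\ref{lem:heat} to $u$ and to $du=\e^{-t^2\Delta/2}d\e^{-t^2\Delta/2}\alpha$. As $u-\chi u\in V_K$, we obtain
\[
 \|qu\|^2\le|\chi u|_\eta^2\le C\int(|u|^2+\eta^2|du|^2)\,d\nu
 \le C\gamma\eta^{-2}(\eta/t)^{m+2}\|\alpha\|^2 .
\]
The choice $t=\eta$ bounds $\|r\|$. The choice $t=\gamma^{1/(m+4)}\eta$ in \eqref{eq:interp} gives $\vartheta:=\eta\|qS^2\|\le C\gamma^{1/(m+4)}$.

It remains to bound $J$. The form $v=TS\alpha$ solves $(d^*d+\eta^{-2})v=d^*S\alpha$. Therefore
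\[
 \ip{dE\phi}{S\alpha}=\ip{dE\phi}{dv}+\eta^{-2}\ip{E\phi}{v}=\ip{\phi}{qv}_Q .
\]
Also $\|qv\|=\|\eta^2qS^2d^*S\alpha\|\le\vartheta\|\alpha\|$. Since $\Pi$ is a contraction for $|\cdot|_\eta$,
\[
 \|J(\alpha,\phi)\|^2\le\|S\alpha-dE\phi\|^2+\eta^2\|dS\alpha\|^2
 \le\|\alpha\|^2+\|\phi\|^2+2\vartheta\|\alpha\|\|\phi\| .
\]
Theorem~\ref{thm:abstract} and Lemma~\ref{lem:htp} now give the equivalence. The resulting map $\HS_{X\setminus K}\to\Cone(r)$ has first component $S$. So \eqref{eq:compress} follows from the last term of \eqref{eq:close}, applied to this map.
\end{proof}

\subsection{Application: many thin tubes}

For tubes, the obstacle complex can be replaced by an explicit one.

\begin{assumption}\label{ass:tubes}
Let $\iota\colon N\hookrightarrow X$ be a properly embedded smooth submanifold without boundary, of dimension $k\ge0$ and codimension $n=m-k\ge2$. It may have infinitely many components. Its second fundamental form is bounded by $b\ge1$. The normal exponential map is a diffeomorphism from the set of normal vectors of length less than $2\eta$ onto its image. The obstacle is $K=\{x: d(x,N)\le\eps\}$, where $0<\eps<\eta$. We set
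\begin{equation}\label{eq:c}
 c=\vol(\mathbb S^{n-1})\Bigl(\int_\eps^\eta s^{1-n}\,ds\Bigr)^{-1},\qquad \gamma=c\,\eta^{2-n}.
\end{equation}
\end{assumption}

The number $\gamma$ is small exactly when $\eps/\eta$ is small. For $k=0$ we have the $\eta$-separated balls of \cite{AP}, up to a factor $2$ in $\eta$.

\begin{theorem}\label{thm:tubes}
Suppose that Assumption~\ref{ass:tubes} holds with $b\eta$ and $\gamma$ small, and let
\[
 r=\sqrt c\;\iota^*\e^{-\eta^2\Delta}\colon\HS_X\to\HS_N .
\]
Then $\|r\|^2\le C\gamma/\eta^2$, and $\HS_{X\setminus K}$ is $\delta$-equivalent to $\Cone(r)$ with
\[
 \delta=C\bigl((b\eta)^{1/3}+\gamma^{1/(6m)}\bigr).
\]
The estimates \eqref{eq:close} and \eqref{eq:compress} hold with this $\delta$.
\end{theorem}

\begin{proof}
Put $\beta=(b\eta+\gamma^{1/(2m)})^{1/3}$ and $\eps'=(1+\beta)\eps$. We use Lemma~\ref{lem:ball} with this $\beta$. The number $\theta$ in that lemma is at most $\beta^3$, and so are $b\eta$ and $\eta$.

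Identify the $\eta$-neighbourhood of $N$ with the normal disc bundle, and let $\pi$ be the bundle projection. By the Jacobi equation, the metric of $X$ agrees up to a factor $1+O(b\eta)$ with the Sasaki metric. For the latter, $\pi$ is a Riemannian submersion with Euclidean fibres. For a form $u$, let $u_y$ be the restriction of the function $|u|$ to the fibre over $y$. By \eqref{eq:kato} and \eqref{eq:ST},
\begin{equation}\label{eq:fibre}
 \eta^2\int_N|(S\alpha)_y|_\eta^2\,dy\le(1+C\beta^3)\|\alpha\|^2,
\end{equation}
where $|\cdot|_\eta$ is taken on the Euclidean ball of radius $\eta$.

\emph{Step 1: an averaged restriction.}
We average over random sections, which avoids any assumption on the normal bundle. Let $g_l$ be independent standard Gaussian variables, and let $\xi$ be the normal part of $\sum g_lZ_l$ along $N$. By \eqref{eq:Z}, $\xi(y)$ is a standard Gaussian vector in each fibre, and the Gaussian tensor $\nabla\xi(y)$ has variance at most $Cb^2$. The random section
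\[
 \sigma=\eps\,\xi/(\beta^2+|\xi|^2)^{1/2}
\]
takes values in $K$ and satisfies $|\nabla\sigma|\le\eps\beta^{-1}|\nabla\xi|$. With $W=(1+|\nabla\sigma|)^m$ we thus have, at each point of $N$,
\begin{equation}\label{eq:W}
 |\sigma^*u|\le(1+C\beta^3)\,W\,|u|\circ\sigma,\qquad \E(W-1)^2\le C(b\eps/\beta)^2\le C .
\end{equation}
Define $qu=\sqrt c\;\E\,\sigma^*u$. By Lemma~\ref{lem:ball}\,(1) and (4),
\begin{equation}\label{eq:density}
 c\;\E\,|u|^2(\sigma(y))\le C(\beta\eps)^{-2}\|u_y\|^2_{L^2(B_\eps)} .
\end{equation}
Hence $\|qu\|\le C(\beta\eps)^{-1}\|u\|_{L^2(K)}$. The map $q$ commutes with $d$ on smooth compactly supported forms, so it is a chain map $\HS_X\to\HS_N$.

Split $W=1+(W-1)$ in \eqref{eq:W}. We use Lemma~\ref{lem:ball}\,(4) for the first part, and Cauchy--Schwarz with \eqref{eq:density} for the second. This gives
\[
 |qu|(y)\le(1+C\beta+Cb\eta\beta^{-2})\,|u_y|_\eta .
\]
By \eqref{eq:fibre}, $\eta\|qS\|\le1+C\beta$.

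The volume of $N\cap B_{2\eta}(x)$ is at most $C\eta^k$, since the $\eta$-tube over this set lies in $B_{3\eta}(x)$. Therefore the measures $\nu_s=c\,\E\,(s\sigma)_*\vol_N$ satisfy
\begin{equation}\label{eq:nus}
 \nu_s(B_\eta(x))\le C\gamma\eta^{m-2}\qquad(0\le s\le1).
\end{equation}
For $s=0$, Lemma~\ref{lem:heat} gives the bound on $\|r\|$. Since $\|qu\|^2\le C\int|u|^2d\nu_1$, it also gives $\eta^2\|q\e^{-(\beta\eta)^2\Delta}\|^2\le C\gamma\beta^{-m}\le C\beta^2$. By \eqref{eq:interp}, $\eta\|qS^2\|\le C\beta$.

\emph{Step 2: an extension.}
Let $\chi$ be the radial function of Lemma~\ref{lem:ball} on each fibre, and put $E\phi=c^{-1/2}\chi\,\pi^*\phi$. Then $qE=1$ and $\|E\|\le C\beta^3\eta\le\eta$. The map $J$ of \eqref{eq:J} becomes
\begin{equation}\label{eq:Jtube}
 J(\alpha,\phi)=S\alpha-EqS\alpha-c^{-1/2}d\chi\wedge\pi^*\phi .
\end{equation}
The second term has norm at most $C\beta^3\|\alpha\|$. The third has norm at most $(1+C\beta)\|\phi\|$ by Lemma~\ref{lem:ball}\,(2), and it vanishes on $U=\{d(\cdot,N)<\eps'\}$. By Lemma~\ref{lem:ball}\,(3) and \eqref{eq:fibre}, the inner product of the first and third terms is at most $C\beta^3\|\alpha\|\|\phi\|$ in modulus, and $\|S\alpha\|_{L^2(U)}\le C\beta^3\|\alpha\|$. Consequently
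\begin{equation}\label{eq:JU}
 \|J\|\le1+C\beta,\qquad \|\mathbf 1_UJ\|\le C\beta^3 .
\end{equation}
Theorem~\ref{thm:abstract} applies. It gives a $C\beta$-equivalence $J,J'$ between $\Cone(qS)$ and $\ker q$, with homotopies $h,\tilde h$ of norm at most $3\eta$.

\emph{Step 3: retracting $\ker q$ into $V_K$.}
Clearly $V_K\subset\ker q$. On $U$ define the fibrewise homotopy $\Phi(t,v)=tv+(1-t)\sigma(\pi v)$ and the averaged Poincar\'e operator
\[
 Au=\E\int_0^1\partial_t\mathbin{\lrcorner}\Phi^*u\,dt,\qquad\text{so that}\qquad [d,A]u=u-c^{-1/2}\pi^*qu .
\]
We have $|Au|(v)\le C\eps\int_0^1\E\bigl[W\,|u|(\Phi(t,v))\bigr]dt$. We apply Cauchy--Schwarz and integrate over a fibre. For $t\ge1/2$ we change variables in $v$, and for $t\le1/2$ we use the bound on the density of $\sigma(y)$. The result is
\[
 \|Au\|_{L^2(U)}\le C\beta^{-1}\eps\,\|u\|_{L^2(U)} .
\]
The formula for $[d,A]$ therefore extends from smooth forms to $V$.

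Let $\zeta$ be a radial cut-off function with values in $[0,1]$, equal to $1$ on $K$ and supported in $U$, with $|d\zeta|\le C/(\beta\eps)$. Then $\|q\zeta Au\|\le C\beta^{-2}\|u\|_{L^2(U)}$. The homotopy $A_0=\Pi\zeta A$ takes values in $\ker q$ and has norm at most $C\beta^{-2}\eta\le C\beta$. It preserves $V_K$: the fibres of $K$ are convex, so $Au$ vanishes on $K$ if $u$ does, and then $A_0u=\zeta Au$.

Let $u\in\ker q$. Then $[d,\zeta A]u=\zeta u+d\zeta\wedge Au$, which equals $u$ on $K$. Applying $q$, we get $dq\zeta Au+q\zeta Adu=0$. Thus the chain map $P=1-[d,A_0]$ on $\ker q$ is given by
\[
 Pu=(1-\zeta)u-d\zeta\wedge Au+c^{-1/2}d\chi\wedge\pi^*q\zeta Au .
\]
This form vanishes on $K$, so $Pu\in V_K$. Also $\|Pu-u\|\le C\beta^{-2}\|u\|_{L^2(U)}$, and \eqref{eq:JU} yields $\|PJ\|\le1+C\beta$. On the cone and on $V_K$, respectively, we have
\[
 1-J'PJ=[d,\,h+J'A_0J],\qquad 1-PJJ'=[d,\,A_0+P\tilde h].
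\]
Both homotopies have norm at most $C\beta$. So $PJ$ and $J'$ form a $C\beta$-equivalence between $\Cone(qS)$ and $\HS_{X\setminus K}$.

\emph{Step 4: conclusion.}
By Theorem~\ref{thm:abstract} and Lemma~\ref{lem:htp} we may replace $qS$ by $q\e^{-\eta^2\Delta}$. The homotopy $\Psi(s,y)=s\sigma(y)$ gives $q-\sqrt c\,\iota^*=[d,h_1]$ on smooth forms, where
\[
 h_1u=\sqrt c\;\E\int_0^1\partial_s\mathbin{\lrcorner}\Psi^*u\,ds,\qquad
 \|h_1u\|^2\le C\eps^2\int_0^1\!\!\int|u|^2\,d\nu_s\,ds .
\]
By \eqref{eq:nus} and Lemma~\ref{lem:heat}, $\|h_1\e^{-\eta^2\Delta}\|\le C\sqrt\gamma\le C\beta$. One more application of Lemma~\ref{lem:htp} gives the equivalence with $\Cone(r)$. The map into the cone still has first component $S$, so \eqref{eq:compress} follows as before.
\end{proof}

Formula \eqref{eq:Jtube} shows where the second field lives. The form $c^{-1/2}d\chi\wedge\pi^*\phi$ is a boundary layer around the tube whose $L^2$-norm does not become small.

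\begin{corollary}
Consider tubes with $b\eta\to0$ and $\eps/\eta\to0$.
\begin{enumerate}
\item In each degree $p\ge k+2$, $\Delta_K$ converges to $\Delta$ in generalised norm resolvent sense, whatever the capacity density.
\item If in addition $c/\eta^n\to0$, then in each degree $p$ the operators $\Delta_K^p$ and $\Delta_X^p\oplus\Delta_N^{p-1}$ satisfy \eqref{eq:close} with $\delta\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $p\ge k+2$ we have $\HS_N^{p-1}=\HS_N^p=0$, so $D_r^2=\Delta$ in degree $p$. For (2), note that $D_r$ differs from $D\oplus(-D_N)$ by an operator of norm $\|r\|\le C(c/\eta^n)^{1/2}$.
\end{proof}

\section{Obstacles of critical capacity}\label{sec:hom}

In this section $X$ is closed, and $S_j=(1+\eta_j^2\Delta)^{-1/2}$ for a sequence $\eta_j\to0$.

\subsection{Abstract limits of cones}

\begin{definition}
Let $r\colon\HS_X\to\G$ be a bounded chain map. A sequence of obstacles $K_j$, with scales $\eta_j$, \emph{homogenises to} $r$ if
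\[
 \|S_j(D_{K_j}-z)^{-1}S_j-F_r(z)\|\to0\qquad\text{for all }z\notin\R .
\]
\end{definition}

Since $S_j\to1$ strongly, this implies \eqref{eq:strange}. For $f\in\HS_X$, the spectral measures of $D_{K_j}$ at $f$ then converge vaguely to that of $D_r$ at $(f,0)$. The former have mass at most $\|f\|^2$ and the latter has mass $\|f\|^2$, so they converge weakly. By polarisation, the wave groups converge as well:
\begin{equation}\label{eq:wave}
 \ip{\e^{itD_{K_j}}f}{g}\to\ip{\e^{itD_r}(f,0)}{(g,0)}\qquad(f,g\in\HS_X,\ t\in\R).
\end{equation}

\begin{lemma}\label{lem:weak}
If the chain maps $r_j$ are uniformly bounded and $\Sigma_{r_j}(z)\to\Sigma_r(z)$ weakly, then $F_{r_j}(z)\to F_r(z)$ in norm.
\end{lemma}

\begin{proof}
We have
\[
 F_{r_j}-F_r=(1-F_{r_j}\Sigma_{r_j})(D-z)^{-1}(\Sigma_r-\Sigma_{r_j})F_r .
\]
The first factor is uniformly bounded, and $(D-z)^{-1}$ and $F_r$ are compact.
\end{proof}

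\begin{proposition}\label{prp:limit}
Let $r_j$ be chain maps from the smooth forms on $X$ into Hilbert complexes $\G_j$, with $\limsup_j\|r_j\alpha\|\le\kappa\|\alpha\|$ for each smooth $\alpha$. Then there are a subsequence, a Hilbert complex $\G$ and a chain map $r\colon\HS_X\to\G$ with $\|r\|\le\kappa$ such that
\begin{equation}\label{eq:Sigma}
 \ip{(D_{\G_j}+z)^{-1}r_j\alpha}{r_j\alpha'}\to\ip{\Sigma_r(z)\alpha}{\alpha'}
\end{equation}
for all smooth $\alpha,\alpha'$ and all $z\notin\R$. Moreover $\|r\alpha\|\le\lim_j\|r_j\alpha\|$, with equality in degree $0$.
\end{proposition}

\begin{proof}
Apply Montel's theorem and a diagonal argument to a countable dense set of smooth forms. By the assumed bound, we get a subsequence along which $\|r_j\alpha\|$ and the left side of \eqref{eq:Sigma} converge for all smooth $\alpha,\alpha'$ and all $z\notin\R$.

Let $\hat\G$ be the Hilbert space ultraproduct of the $\G_j$ along a free ultrafilter. The sequences $(1+\Delta_{\G_j})^{-1}$ and $d(1+\Delta_{\G_j})^{-1}$ define operators $L$ and $A$ on $\hat\G$, of degrees $0$ and $1$. They satisfy
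\[
 0\le L\le1,\qquad AL=LA,\qquad A^2=0,\qquad A^*A+AA^*=L-L^2 .
\]
In particular $A$ and $A^*$ vanish on $\ker L$. Put $\G=(\ker L)^\perp$. This is the orthogonal sum of the spectral subspaces of $L$ for the intervals $(2^{-l-1},2^{-l}]$. Let $d_\G$ be the direct sum of the bounded operators $L^{-1}A$ on these subspaces. It makes $\G$ a Hilbert complex with $1+\Delta_\G=L^{-1}$. The sequence $(D_{\G_j}\pm i)^{-1}$ defines the operator $A+A^*\mp iL=(D_\G\pm i)^{-1}\oplus0$. By the Stone--Weierstrass theorem, the same holds with any non-real $z$ in place of $\pm i$.

Let $r\alpha$ be the projection of $(r_j\alpha)_j$ onto $\G$. Then \eqref{eq:Sigma} and the norm bounds hold. From $dr_j=r_jd$ we get $Ar\alpha=Lrd\alpha$. This means that $r\alpha\in\dom d_\G$ and $d_\G r\alpha=rd\alpha$, so $r$ extends to a bounded chain map. If $f$ has degree $0$, then $\|r_jf\|_1^2=\|r_jf\|^2+\|r_jdf\|^2$ is bounded. Hence $(r_jf)_j$ lies in the range of $L^{1/2}$, which is contained in $\G$.
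\end{proof}

\subsection{Application: arbitrary obstacles of bounded capacity density}

\begin{theorem}\label{thm:compact}
Let $K_j$ be arbitrary $(\Lambda\eta_j^2,\eta_j)$-dilute closed sets, where $\Lambda$ is fixed and $\eta_j\to0$. Then a subsequence homogenises to a bounded chain map $r\colon\HS_X\to\G$, and the following holds.
\begin{enumerate}
\item The operator $r^*r$ is multiplication by a bounded measurable field $M$ of endomorphisms of $\Lambda T^*X$. If $M_0$ is its component in degree $0$, then $D_r^2=\Delta+M_0$ on functions.
\item Almost everywhere, $0\le M\le M_0\le C\Lambda$.
\item The convergence \eqref{eq:strange} is strong if and only if $M_0=0$. In that case the limit is $(D-z)^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The maps $r_j=q_j\e^{-\eta_j^2\Delta}$ of Theorem~\ref{thm:arb} satisfy $\|r_j\|^2\le C\Lambda$. Homogenisation along a subsequence follows from Proposition~\ref{prp:limit}, Lemma~\ref{lem:weak} and \eqref{eq:compress}, and $\|r\|^2\le C\Lambda$.

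(1) Multiplication by a real Lipschitz function $\psi$ preserves $\dom D_{K_j}$, and its commutator with $D_{K_j}$ has norm at most $\|d\psi\|_\infty$. Hence $\|\e^{\psi}\e^{itD_{K_j}}\e^{-\psi}\|\le\exp(|t|\|d\psi\|_\infty)$. Taking for $\psi$ large multiples of distance functions shows that $\e^{itD_{K_j}}$ has propagation speed at most one. The same is true of $\e^{itD}$.

Write $\e^{itD_r}(f,0)=(\alpha(t),\phi(t))$. Duhamel's formula gives $\phi(t)=it\,rf+o(t)$, and then
\[
 \alpha(t)=\e^{itD}f-\tfrac12t^2\,r^*rf+o(t^2).
\]
If $f$ and $g$ have disjoint compact supports, then $\ip{\alpha(t)}{g}=0=\ip{\e^{itD}f}{g}$ for small $t$, by \eqref{eq:wave}. Thus $\ip{r^*rf}{g}=0$. By inner regularity of the volume, $r^*r$ commutes with multiplication by all indicator functions. It is therefore a multiplication operator. In degree $0$ the cone is $L^2(X)$, and the quadratic form of $D_r^2$ is $\|df\|^2+\|rf\|^2$.

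(2) For smooth $\alpha$ we have $\|r_j\alpha-q_j\alpha\|\le|(\e^{-\eta_j^2\Delta}-1)\alpha|_{\eta_j}\to0$. Let $f$ be a smooth function and $\omega$ a smooth form with $|\omega|\le1$. Let $u_j$ be the representative of $q_jf$ of least norm. Then $(f-u_j)\omega\in V_{K_j}$, and so
\[
 \|q_j(f\omega)\|\le|u_j\omega|_{\eta_j}\le(1+\eta_j\|d\omega\|_\infty)\,\|q_jf\| .
\]
By the last statement of Proposition~\ref{prp:limit}, $\int|f|^2\ip{M\omega}{\omega}\le\int M_0|f|^2$. As $f$ and $\omega$ are arbitrary, $M\le M_0$.

(3) Let $u_j=(D_{K_j}-z)^{-1}f$ and $(\alpha,\phi)=(D_r-z)^{-1}(f,0)$. Then $u_j\rightharpoonup\alpha$, and
\[
 \|u_j\|^2=\frac{\operatorname{Im}\ip{u_j}{f}}{\operatorname{Im}z}\to\frac{\operatorname{Im}\ip{\alpha}{f}}{\operatorname{Im}z}=\|\alpha\|^2+\|\phi\|^2 .
\]
So the convergence is strong for all $f$ if and only if $(D_\G+z)^{-1}rF_r(z)=0$. This means $r=0$, which by (2) is equivalent to $M_0=0$.
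\end{proof}

\subsection{Application: many critical tubes and wires}

\begin{definition}\label{def:crit}
A sequence of tubes as in Assumption~\ref{ass:tubes}, with data $N_j,b_j,\eta_j,c_j$, is \emph{critical} if $b_j\eta_j\to0$ and the measures $\nu_j=c_j\vol_{N_j}$ satisfy
\begin{equation}\label{eq:crit}
 \nu_j(B_t(x))\le\Lambda t^m+\lambda_jt^{m-2+a}\qquad(x\in X,\ \eta_j\le t\le1)
\end{equation}
for some $\Lambda$, some $a\in(0,2)$ and some $\lambda_j\to0$.
\end{definition}

The last term allows tubes to come much closer than their mean distance, as randomly placed ones do. By \eqref{eq:crit}, every weak limit of the $\nu_j$ has density at most $C\Lambda$. Hence Proposition~\ref{prp:limit} applies to the maps $r_j=\sqrt{c_j}\,\iota_j^*$.

\begin{proposition}\label{prp:tubelimit}
A critical sequence of tubes homogenises to $r$ whenever
\begin{equation}\label{eq:tubeSigma}
 c_j\ip{(D_{N_j}+z)^{-1}\iota_j^*\alpha}{\iota_j^*\alpha'}\to\ip{\Sigma_r(z)\alpha}{\alpha'}
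\end{equation}
for all smooth $\alpha,\alpha'$ and all $z\notin\R$. In particular, it has a homogenising subsequence.
\end{proposition}

\begin{proof}
For $y\in N_j$, the $\eta_j$-tube over $N_j\cap B_{\eta_j}(y)$ contains $B_{\eta_j/2}(y)$. So $N_j\cap B_{\eta_j}(y)$ has volume at least $\eta_j^k/C$, and \eqref{eq:crit} gives $\gamma_j=O(\eta_j^a)$. Thus Theorem~\ref{thm:tubes} applies with $\delta_j\to0$. With $r_{j,t}=\sqrt{c_j}\,\iota_j^*\e^{-t^2\Delta}$, it remains to show that $F_{r_{j,\eta_j}}\to F_r$ in norm.

By Lemma~\ref{lem:heat}, $\|r_{j,s}\|=O(s^{a/2-1})$ for $\eta_j/2\le s\le1$, uniformly in $j$. For $\eta_j\le t\le1$ we have $r_{j,\eta_j}-r_{j,t}=[d,h]$, where
\[
 h=\int_{\eta_j}^t2s\;r_{j,s/2}\,d^*\e^{-3s^2\Delta/4}\,ds,\qquad \|h\|=O(t^{a/2}).
\]
By Lemma~\ref{lem:htp}, $\|F_{r_{j,\eta_j}}-F_{r_{j,t}}\|=O(t^{a/4})$. For fixed $t$, \eqref{eq:tubeSigma} and Lemma~\ref{lem:weak} give $F_{r_{j,t}}\to F_{r\e^{-t^2\Delta}}$ as $j\to\infty$. By the same lemma, the latter tends to $F_r$ as $t\to0$.
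\end{proof}

For balls, $D_{N_j}=0$. If $\nu_j\to M_0\vol$ weakly, then $\Sigma_r(z)$ equals $M_0/z$ on functions and vanishes in higher degrees. For curves the limit is much richer.

Let $\Y_b$ be the space of unit speed $C^{1,1}$-curves $y\colon\R\to X$ with curvature at most $b$. It is compact for local $C^1$-convergence and carries the shift flow. We call a finite shift-invariant measure $\mu$ on some $\Y_b$ \emph{admissible} if its image under $y\mapsto y(0)$ has bounded density on $X$. Let $\Xi$ be the skew-adjoint generator of the shift on $L^2(\Y_b,\mu)$. Define a complex $\G_\mu$ and a map $r_\mu$ by
\begin{gather*}
 \G_\mu^0=\G_\mu^1=L^2(\Y_b,\mu),\qquad d=\Xi\colon\G_\mu^0\to\G_\mu^1,\\
 (r_\mu f)(y)=f(y(0)),\qquad (r_\mu\alpha)(y)=\alpha(\dot y(0))
\end{gather*}
for functions $f$ and $1$-forms $\alpha$, and $r_\mu=0$ in higher degrees. If $\mu$ is admissible, $r_\mu$ is a bounded chain map.

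For a finite union $N$ of oriented embedded closed curves, each point $x\in N$ determines a curve $y$ which runs along $N$ with $y(0)=x$. Let $\mu_N$ be the image of arc length under $x\mapsto y$. It is shift-invariant.

\begin{theorem}\label{thm:wires}
Let $m\ge3$ and $k=1$.
\begin{enumerate}
\item Consider a critical sequence of tubes with $b_j$ bounded, and orient the cores. Along a subsequence, $c_j\mu_{N_j}$ converges weakly to an admissible measure $\mu$. Along any such subsequence the tubes homogenise to $r_\mu$.
\item Conversely, every admissible measure $\mu$ arises in this way.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first claim follows from \eqref{eq:crit} and the compactness of $\Y_b$. For any finite invariant measure $\mu$,
\[
 (D_{\G_\mu}+z)^{-1}=\begin{pmatrix}z&-\Xi\\ \Xi&z\end{pmatrix}^{-1}=\int_\R G_z(t)\,\e^{t\Xi}\,dt .
\]
Here $G_z$ is an integrable $2\times2$-matrix function independent of $\mu$, because the entries of the inverse are linear combinations of $(z\pm i\Xi)^{-1}$. So for smooth $\alpha,\alpha'$ the number $\ip{(D_{\G_\mu}+z)^{-1}r_\mu\alpha}{r_\mu\alpha'}$ is the integral against $\mu$ of a fixed continuous function on $\Y_b$. For $\mu=c_j\mu_{N_j}$ it is the left side of \eqref{eq:tubeSigma}. Proposition~\ref{prp:tubelimit} applies.

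(2) For $\mu=0$ take no obstacles. Otherwise let $\mu$ live on $\Y_b$, and let its image $\nu$ on $X$ satisfy $\nu\le\Lambda\vol$. We construct tubes with $c\mu_N$ as close to $\mu$ as we like, which satisfy \eqref{eq:crit} with the constant $C\Lambda$, with $a=1/4$, and with $\eta$ and $\lambda$ as small as we like. Their curvature bound will depend only on $b$ and $X$.

\emph{Closing the curves.} By invariance, $\mu$ is an average of the uniform probability measures on orbit segments of length $L$. It is therefore a weak limit of finite positive combinations of them. Each of the corresponding arcs can be approximated in $C^1$ by a smooth arc of curvature at most $b+1$. As $X$ is compact and connected, this arc can be closed up by one whose length and curvature are bounded in terms of $X$ and $b$. As $m\ge3$, a $C^2$-small perturbation makes the closed curve smooth and embedded. Let $L\to\infty$. We see that $\mu$ is a weak limit of finite sums $\mu'=\sum w_i\mu_{Y_i}$ with $w_i>0$, where each $Y_i$ is a smooth embedded closed curve with curvature at most some $b'=b'(b,X)$.

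\emph{Spreading the curves.} Let $\Phi_\xi(x)=\exp_x\sum_l\xi_lZ_l(x)$, where the finite-dimensional random vector $\xi$ has a smooth density supported in a small ball around $0$. Each $\Phi_\xi$ is a diffeomorphism which is $C^2$-close to the identity. The map $\xi\mapsto\Phi_\xi(x)$ is a submersion, so $\Phi_\xi(x)$ has a density $p(x,\cdot)$ with $p$ continuous. If the ball is small, the Jacobians are close to $1$, and $\int p(x,\cdot)\,d\nu(x)\le2\Lambda$.

Fix first a small ball, and then $\mu'$ close to $\mu$. Put $w=\sum w_i$ and $Y=\Phi_\xi(Y_i)$, where $i$ is chosen with probability $w_i/w$, independently of $\xi$. Then $w\,\E\mu_Y$ is as close to $\mu$ as we like, and $Y$ has curvature at most $b'+1$. By the continuity of $p$,
\begin{equation}\label{eq:mean}
 w\,\E\vol_Y\le3\Lambda\vol_X .
\end{equation}
The random curve $Y$ ranges over a compact family of smooth embeddings. So it has a uniform tubular radius, and $\vol_Y(B_t(x))\le C'(t)$ with $C'(t)=C't$. Here and below $C'$ may depend on the law of $Y$.

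\emph{Sampling.} Take $\ell$ independent copies of $Y$, and put
\[
 \eta=\ell^{-1/(m-5/2)},\qquad c=w/\ell=w\,\eta^{m-5/2}.
\]
By the law of large numbers, $c$ times the sum of their measures $\mu_Y$ converges weakly to $w\,\E\mu_Y$ as $\ell\to\infty$.

If one copy comes within distance $4\eta$ of another, it has length at least $\eta$ inside the $5\eta$-neighbourhood of the other. This neighbourhood has volume at most $C'\eta^{m-1}$, so by \eqref{eq:mean} the event has probability at most $C'\eta^{m-2}$. Delete every copy which comes within $4\eta$ of another. The expected proportion of deleted copies is at most $C'\ell\eta^{m-2}=C'\eta^{1/2}$. Hence the union $N$ of the remaining copies satisfies $c\mu_N\to w\,\E\mu_Y$ in probability. For large $\ell$, Assumption~\ref{ass:tubes} holds, with $\eps$ determined by $c$ through \eqref{eq:c}.

For a fixed ball of radius $t$, the number $c\vol_N(B_t(x))$ is bounded by a sum of independent variables with values in $[0,C'ct]$. By \eqref{eq:mean}, the sum has mean at most $C\Lambda t^m$. The exponential Markov inequality shows that it exceeds $2C\Lambda t^m+C'ct\,s$ with probability at most $\e^{-s}$. Take $s=(m+1)|\log\eta|$. Apply the bound to the $O(\eta^{-m})$ balls with dyadic radius $t\in[\eta,2]$ and centre in a $t$-net. With probability tending to one, we have for all $x$ and all $t\in[\eta,1]$
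\[
 c\vol_N(B_t(x))\le C\Lambda t^m+C'\eta^{m-5/2}|\log\eta|\,t
 \le C\Lambda t^m+C'\eta^{1/4}|\log\eta|\;t^{m-7/4}.
\]
The last step uses $t\ge\eta$ and $m>11/4$. This is \eqref{eq:crit}, and a realisation with large $\ell$ has all the required properties.
\end{proof}

\begin{example}\label{ex:vlasov}
Let $m=3$, and let $\mu$ be the measure $\kappa\,dx\,dv$ on geodesics, where $dv$ is the uniform probability measure on the unit tangent sphere. Then $\Xi=v\cdot\nabla$ is the geodesic spray. Multiplication by $i^{-p}$ in degree $p$ conjugates $iD$ to $d^*-d$, so \eqref{eq:wave} applies to the equation $\partial_tu=(d^*-d)u$. For solutions concentrated in degrees $1$ and $2$, this is Maxwell's system outside the perfect conductor $K$.

On the cone, such a solution has components $(\mathbf E,\phi_0)$ and $(\mathbf B,\phi_1)$. The equations preserve the condition that $\phi_0$ is even and $\phi_1$ is odd in $v$. In terms of $f=\phi_0-\phi_1$ they then read
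\[
 \partial_t\mathbf E=d^*\mathbf B-\kappa\int vf\,dv,\qquad
 \partial_t\mathbf B=-d\mathbf E,\qquad
 \partial_tf+v\cdot\nabla f=\mathbf E(v).
\]
This is the linearised Vlasov--Maxwell system of a plasma of massless particles. By Theorem~\ref{thm:wires}, it is a limit of the vacuum equations outside finitely many disjoint closed wires.

On a flat torus, the block of $\Sigma_r(z)$ on $1$-forms is the Fourier multiplier
\[
 \kappa z\int\frac{v\otimes v}{z^2-(v\cdot\xi)^2}\,dv .
\]
It has a cut along $[-|\xi|,|\xi|]$, so the limit operator has continuous spectrum although $X$ is compact. If $dv$ is replaced by a point mass, one recovers the permittivity $1-\kappa/(z^2-(v\cdot\xi)^2)$ of parallel wires found in \cite{Belov}.
\end{example}

\appendix
\section{Estimates on Euclidean balls}

Let $B_s$ be the ball of radius $s$ in $\R^n$, $n\ge2$, and let $|f|_\eta^2=\int_{B_\eta}(|df|^2+\eta^{-2}|f|^2)$. Let $c(s)$ be defined by \eqref{eq:c} with $s$ in place of $\eps$, so that $c=c(\eps)$.

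\begin{lemma}\label{lem:ball}
Let $\gamma=c\eta^{2-n}$ and $\beta>0$ be small. Put
\[
 \theta=\gamma^{1/(2n)},\qquad \eps'=(1+\beta)\eps,\qquad \chi(x)=\min\{1,c(\eps')/c(|x|)\}\quad(x\in B_\eta),
\]
and extend $\chi$ by zero. Let $\sigma=\eps\xi/(\beta^2+|\xi|^2)^{1/2}$, where $\xi$ is a standard Gaussian vector. Then, for $f\in H^1(B_\eta)$ and with $C$ depending only on $n$:
\begin{enumerate}
\item $\eps\le C\theta^2\eta$ and $c\le C\eps^{n-2}$;
\item $\|d\chi\|^2\le(1+C\beta)c$ and $\|\chi\|^2\le C\theta^2\eta^2c$;
\item $\|f\|_{L^2(B_{\eps'})}+c^{-1/2}\int|d\chi||f|\le C\theta\eta\,|f|_\eta$;
\item $\sigma$ has density at most $C\beta^{-2}\eps^{-n}$, and $\sqrt c\;\E|f(\sigma)|\le(1+C\beta+C\theta)|f|_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\int_s^\eta t^{1-n}dt\le\eta s^{1-n}$, we have
\begin{equation}\label{eq:cs}
 c/c(s)\le C\gamma\,(\eta/s)^{n-1}.
\end{equation}

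(1) Take $s=\eps$ in \eqref{eq:cs} for the first claim. In particular $\eta\ge2\eps$, which gives the second.

(2) We have $\|d\chi\|^2=c(\eps')$, and $1-c/c(\eps')\le Cc\beta\eps^{2-n}\le C\beta$. By \eqref{eq:cs},
\[
 \chi^2\le\chi^{1+1/n}\le C\gamma^{1+1/n}(\eta/|x|)^{n-1/n}.
\]
The integral of the right side is at most $C\gamma^{1+1/n}\eta^n=C\theta^2\eta^2c$.

(3) H\"older's inequality and the Sobolev embedding into $L^{2n/(n-1)}$ give the non-concentrating property
\[
 \|f\|_{L^2(B_s)}\le C(s/\eta)^{1/2}\,\eta\,|f|_\eta\qquad(s\le\eta).
\]
With (1), this bounds the first term. Split the integral at the radius $s=\theta^2\eta$ and use Cauchy--Schwarz. On $B_s$ use the last estimate and (2). Outside $B_s$ use $\|f\|\le\eta|f|_\eta$ and $\int_{|x|>s}|d\chi|^2\le c(\eps')^2/c(s)\le C\theta^2c$.

(4) The map $x\mapsto x/(\beta^2+|x|^2)^{1/2}$ is a diffeomorphism onto the unit ball with Jacobian $\beta^2(\beta^2+|x|^2)^{-n/2-1}$. This gives the bound on the density. Let $\bar f(s)$ be the mean of $|f|$ over the sphere of radius $s$. Integrating from $s$ to $\eta$ and using the trace inequality on $\partial B_\eta$, we get
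\[
 \bar f(s)\le\bigl(c(s)^{-1/2}+C\eta^{1-n/2}\bigr)|f|_\eta .
\]
The law of $\sigma$ is rotation invariant, so
\[
 \sqrt c\;\E|f(\sigma)|\le\Bigl(\bigl(\E\,c/c(|\sigma|)\bigr)^{1/2}+C\sqrt\gamma\Bigr)|f|_\eta .
\]
For $0<t<1$ we have
\[
 \mathbb P(|\sigma|<t\eps)\le C\min\{1,\beta t(1-t^2)^{-1/2}\}^n\le C\beta t^n(1-t^2)^{-1/2}.
\]
Using (1), we conclude that
\[
 \E\,\frac{c}{c(|\sigma|)}\le1+C\int_0^1t^{1-n}\,\mathbb P(|\sigma|<t\eps)\,dt\le1+C\beta .\qedhere
\]
\end{proof}

\end{document}
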